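\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{On incremental matchings and unit capacity flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the incremental maximum flow problem one arc is added to a network in each
period, and the sum of the maximum flow values over all periods is to be
maximized. Kalinowski, Matsypura, and Savelsbergh~\cite{KMS} left open whether
this problem can be solved in polynomial time when all capacities are one. The
question was open even for the special case of bipartite matchings. We show that
this special case is NP-hard in graphs of maximum degree four, and that it has
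no polynomial time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. We also
improve the best known approximation ratios. For unit capacity flows the ratio
rises from $2/3$ to $4/5$. For matchings in general graphs and for matroid
intersection it rises from $(9+\sqrt{21})/15\approx 0.906$, due to Goemans and
Unda~\cite{GU}, to $17/18\approx 0.944$. The algorithms rest on the fact that
the minimum cost of a solution of prescribed cardinality is a convex function of
that cardinality.
\end{abstract}

\section{Introduction}

Let $A$ be a set of $m$ \emph{potential elements} and let
$g:2^A\to\mathbb{Z}_+$ be nondecreasing. We set $f:=g(\emptyset)$, $F:=g(A)$,
and $r:=F-f$. For an ordering $\pi$ of $A$, denote by $A_t$ the set of its first
$t$ elements, where $A_t=A$ for $t\geq m$. Given a \emph{horizon} $T\geq m+1$,
the \emph{incremental problem} associated with $g$ asks for an ordering that
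maximizes
\[
\val(\pi):=\sum_{t=0}^{T-1} g(A_t).
\]
The optimal value is denoted by $\OPT$. For $j=1,\dots,r$, let $t_j(\pi)$ be the
smallest $t$ with $g(A_t)\geq f+j$. We call $L(\pi):=\sum_{j=1}^r t_j(\pi)$ the
\emph{latency} of $\pi$. Since $g(A_t)\geq f+j$ holds in exactly $T-t_j(\pi)$
periods,
\begin{equation}\label{eq:val}
\val(\pi)=TF-L(\pi).
\end{equation}

We consider three problems of this type. In each of them a set $E_0$ of
\emph{existing elements}, disjoint from $A$, is available from the start.
\begin{itemize}
\item \emph{Incremental unit capacity flow.} $E_0\cup A$ is the arc set of a
network with a source, a sink, and all capacities equal to one. Here $g(X)$ is
the maximum value of a flow that uses only arcs of $E_0\cup X$.
\item \emph{Incremental matching.} $E_0\cup A$ is the edge set of a graph, and
$g(X)$ is the maximum cardinality of a matching in $E_0\cup X$.
\item \emph{Incremental matroid intersection.} $E_0\cup A$ is the ground set of
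two matroids given by independence oracles, and $g(X)$ is the maximum
cardinality of a common independent subset of $E_0\cup X$.
\end{itemize}
Incremental matching in bipartite graphs is a special case of all three.

Incremental network design was introduced by Baxter et al.~\cite{Baxter}, who
showed that the shortest path version is NP-hard. The minimum spanning tree
version is solved by a greedy algorithm (see Engel, Kalinowski, and
Savelsbergh~\cite{EKS}). The maximum flow version is strongly NP-hard already
when existing arcs have capacity one and potential arcs have capacity three (see
Nurre and Sharkey~\cite{NS} and the appendix of~\cite{KMS}). Kalinowski,
Matsypura, and Savelsbergh~\cite[Section~4]{KMS} left the complexity of the unit
capacity case open. Looking for a tractable subcase, they turned to bipartite
matchings, which remained unresolved as well. We know of no later answer to
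either question.

Approximation algorithms are known. We call an algorithm a
$\rho$-\emph{approximation} if it returns an ordering of value at least
$\rho\cdot\OPT$. It is shown in~\cite{KMS} that always building a cheapest set
that increases the flow is a $2/3$-approximation for unit capacity flows. The
algorithm \emph{Quickest-to-ultimate} instead builds a cheapest set that attains
$F$. Goemans and Unda~\cite{GU} proved that its exact ratio is
$(9+\sqrt{21})/15$ on a class of problems that contains matchings and matroid
intersection.

The difficulty lies in the relation between optimal solutions of different
cardinalities. For $j=1,\dots,r$, set
\[
c_j:=\min\{|X| : X\subseteq A,\ g(X)\geq f+j\}.
\]
Clearly $t_j(\pi)\geq c_j$, which gives the bound
\begin{equation}\label{eq:bound}
\OPT\leq TF-\sum_{j=1}^r c_j
\end{equation}
from~\cite{KMS}. Each $c_j$ can be computed in polynomial time, but the
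minimizers need not be nested. Consider, for instance, a network with source
$s$, sink $s'$, and existing arcs $(s,u)$ and $(v,s')$. The potential arcs form
three internally disjoint paths: one of length $k$ from $u$ to $v$, one of
length $2k$ from $u$ to $s'$, and one of length $2k$ from $s$ to $v$. Then
$c_1=k$ and $c_2=4k$. A flow of value two needs both long paths. If the short
path is completed first, then $t_1\geq k$ and $t_2=5k$. Otherwise $t_1\geq 2k$
and $t_2\geq 4k$. For $T=5k+1$ we obtain $\OPT=4k+2$, whereas the right hand
side of~\eqref{eq:bound} is $5k+2$.

Our main result is that incremental bipartite matching is NP-hard, and is even
NP-hard to approximate within some constant less than one. This settles the
complexity of all three problems. On the positive side, we obtain the ratio
$4/5$ for unit capacity flows. By the example, no better ratio can be proved by
comparison with~\eqref{eq:bound}. The same algorithm has ratio $13/14$ for
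matchings and matroid intersection, and enumeration of small cases raises this
to $17/18$.

Section~2 starts with two lemmas on cardinality constrained solutions. We then
prove the hardness results, describe the algorithm, and derive its guarantees.
Section~3 discusses what remains open.

\section{Complexity and approximability}

Throughout, $g$ comes from one of the three problems above. For
$B\subseteq S\subseteq A$ and $k\in\{0,\dots,g(S)\}$, define
\[
c(k;B,S):=\min\{|X| : X\subseteq S\setminus B,\ g(B\cup X)\geq k\}.
\]
Thus $c_j=c(f+j;\emptyset,A)$. The first lemma is classical. For the general
connection between convexity and the integrality of cardinality constrained
polytopes, see Calvillo~\cite{Calvillo}.

\begin{Lemma}\label{L:convex}
The function $k\mapsto c(k;B,S)$ is convex, and a minimizer $X$ can be found in
polynomial time.
\end{Lemma}

\begin{proof}
Delete the elements of $A\setminus S$. Give cost one to the elements of
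$S\setminus B$ and cost zero to all others. Then $c(k;B,S)$ is the minimum cost
of an integral flow of value $k$, of a matching of cardinality $k$, or of a
common independent set of cardinality $k$, respectively.

(a) \emph{Flows.} The minimum cost flow problem has an integral optimal
solution, which can be found in polynomial time. The optimal value of a linear
minimization problem is convex in the right hand side.

(b) \emph{Matchings.} Take optimal matchings of cardinalities $k-1$ and $k+1$.
Their symmetric difference has a path component with one more edge from the
larger matching. Exchanging along this path yields two matchings of cardinality
$k$ with the same total cost. This proves convexity. For a graph with vertex set
$V$, add $|V|-2k$ new vertices, joined to all of $V$ at cost zero. A minimum
cost perfect matching of the new graph gives a minimizer.

(c) \emph{Matroid intersection.} Let $P_1$ and $P_2$ be the two independent set
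polytopes. Truncating both matroids at $k$ amounts to adding the inequality
$\sum_e x_e\leq k$. By Edmonds' theorem~\cite{Edmonds}, the intersection of two
matroid polytopes is integral. Hence so is the face
$\{x\in P_1\cap P_2:\sum_e x_e=k\}$ of the intersection of the truncated
polytopes, and convexity follows as in~(a). The weighted matroid intersection
algorithm~\cite{Lawler} finds a minimizer.
\end{proof}

Convexity allows us to interpolate linearly between any two cardinalities.
Arguments of this kind are also used in the analyses of Quickest-to-ultimate
in~\cite{KMS,GU}.

\begin{Lemma}\label{L:order}
Let $B\subseteq S\subseteq A$ with $g(B)\geq k$ and $g(S)\geq k+p$, where
$p\geq1$. In polynomial time one can order $S\setminus B$ such that, for
$i=1,\dots,p$, adding the first $\lfloor i\,|S\setminus B|/p\rfloor$ elements to
$B$ gives a set of $g$-value at least $k+i$.
\end{Lemma}

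\begin{proof}
Set $S_p:=S$. For $i=p-1,\dots,1$, let $S_i$ be the union of $B$ and a minimizer
for $c(k+i;B,S_{i+1})$. We have $c(k;B,S_{i+1})=0$ and
$c(k+i+1;B,S_{i+1})\leq|S_{i+1}\setminus B|$. By Lemma~\ref{L:convex},
\[
|S_i\setminus B|\leq\frac{i}{i+1}\,|S_{i+1}\setminus B|.
\]
Hence $|S_i\setminus B|\leq i\,|S\setminus B|/p$ for all $i$. List the elements
of $S_1\setminus B$ first, then those of $S_2\setminus S_1$, and so on.
\end{proof}

\subsection{Hardness}

An instance of \emph{three-dimensional matching} consists of disjoint sets
$U,V,W$ of cardinality $n$ and a set $\mathcal{T}\subseteq U\times V\times W$ of
triples. A \emph{packing} is a set of pairwise disjoint triples, and it is
\emph{perfect} if it has cardinality $n$. The \emph{degree} $\deg(w)$ of an
element $w$ is the number of triples containing it. We use two known results.
\begin{itemize}
\item[(H1)] It is NP-complete to decide whether a perfect packing exists, even
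if all degrees are at most three (see Garey and Johnson~\cite[SP1]{GJ}).
\item[(H2)] There are constants $\Delta$ and $\gamma>0$ such that, for instances
with all degrees at most $\Delta$, it is NP-hard to distinguish those with a
perfect packing from those in which every packing has at most $(1-\gamma)n$
triples (see Petrank~\cite{Petrank}).
\end{itemize}
An element of degree zero rules out a perfect packing, so we may assume that all
degrees are positive. Then $N:=|\mathcal{T}|\geq n$.

The reduction passes through disjoint paths of different lengths. That length
restrictions make disjoint path problems hard goes back to Itai, Perl, and
Shiloach~\cite{IPS}. In our case no length restriction is available, and the
objective function has to enforce one.

We construct an acyclic digraph $D$ with arc set $A$. Its nodes are the
following, where $\tau\in\mathcal{T}$, $w\in W$, and $1\leq i\leq\deg(w)-1$:
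\begin{itemize}
\item \emph{sources}: the elements of $U$ and the nodes $s_{w,i}$;
\item \emph{sinks}: the elements of $V$ and the nodes $z_\tau$;
\item \emph{inner nodes}: the nodes $o_{w,i}$, $p_\tau$, and $q_\tau$.
\end{itemize}
There is an arc $(s_{w,i},o_{w,i})$ for all $w$ and $i$. For each triple
$\tau=(u,v,w)$ there are the arcs
\[
(u,p_\tau),\quad (p_\tau,v),\quad (p_\tau,q_\tau),\quad (q_\tau,z_\tau),\quad
(o_{w,i},p_\tau)\ \mbox{ for } 1\leq i\leq\deg(w)-1.
\]
By a \emph{path} we mean a directed path from a source to a sink, and
\emph{disjoint} means node disjoint. For $X\subseteq A$, let $\lambda(X)$ be the
maximum number of disjoint paths with all arcs in $X$.

Next, we turn $D$ into a bipartite graph $G$. Each inner node $x$ is replaced by
two vertices $x^-,x^+$ joined by an existing edge. Each source $x$ gives a
vertex $x^+$, and each sink $x$ gives a vertex $x^-$. Each arc $(x,y)$ becomes a
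potential edge $x^+y^-$. The existing edges form a matching $E_0$ of cardinality
$f=3N-n$, and its augmenting paths correspond exactly to the paths of $D$. A
matching of cardinality $f+k$ exists if and only if $E_0$ has $k$ disjoint
augmenting paths. Therefore
\begin{equation}\label{eq:lambda}
g(X)=f+\lambda(X)\qquad\mbox{for all } X\subseteq A.
\end{equation}
We choose the horizon $T=m+1$. If all degrees of the instance are at most
$\Delta\geq2$, then $G$ has maximum degree at most $\Delta+1$. Moreover,
$m=5N-n+\sum_{w\in W}\deg(w)(\deg(w)-1)$, and so
\begin{equation}\label{eq:size}
4N\leq m,\qquad m+1\leq(\Delta+4)N.
\end{equation}

Set
\[
H(t):=\min\left\{\left\lfloor\frac t2\right\rfloor,\
\left\lfloor\frac{t+2n}{4}\right\rfloor,\ N\right\},\qquad
\Phi:=\sum_{t=0}^{m}\bigl(f+H(t)\bigr).
\]

\begin{Lemma}\label{L:yes}
Any $k$ disjoint paths use at least $\max\{2k,4k-2n\}$ arcs. Every ordering
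satisfies $\lambda(A_t)\leq H(t)$ for all $t$. If there is a perfect packing,
then $\OPT=\Phi$.
\end{Lemma}

\begin{proof}
The number of arcs of a path is two, plus one if the path does not start in $U$,
plus one if it does not end in $V$. Among $k$ disjoint paths, at most $n$ start
in $U$ and at most $n$ end in $V$. This proves the first claim. Every path
contains a node $p_\tau$, so $k\leq N$, and the second claim follows.

Let $\mathcal{P}$ be a perfect packing. For each $\tau=(u,v,w)\in\mathcal{P}$,
take the path $(u,p_\tau,v)$. Each $w\in W$ lies in exactly $\deg(w)-1$ triples
outside $\mathcal{P}$. If $\tau$ is the $i$-th of them, take the path
$(s_{w,i},o_{w,i},p_\tau,q_\tau,z_\tau)$. This gives $n$ paths with two arcs and
$N-n$ paths with four arcs, all disjoint. Build them one after the other,
starting with the short ones, and append the remaining arcs. Then
$\lambda(A_t)=H(t)$ for all $t$, and the value is $\Phi$ by~\eqref{eq:lambda}.
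\end{proof}

For the converse, it suffices to inspect an ordering at the two times
\[
\theta_1:=2n,\qquad \theta_2:=4N-2n.
\]
Note that $\theta_1\leq\theta_2\leq m$, $H(\theta_1)=n$, and $H(\theta_2)=N$.

\begin{Lemma}\label{L:no}
Given any ordering, let $\delta_1:=n-\lambda(A_{\theta_1})$ and
$\delta_2:=N-\lambda(A_{\theta_2})$. Then there is a packing with at least
$n-3\delta_1-5\delta_2$ triples.
\end{Lemma}

\begin{proof}
The set $A_{\theta_1}$ has $2n$ arcs and contains $n-\delta_1$ disjoint paths.
At most $2\delta_1$ of these paths have more than two arcs. Hence at least
$n-3\delta_1$ of them are of the form $(u,p_\tau,v)$. Let $\mathcal{S}$ be the
set of the corresponding triples. No two of them share an element of $U\cup V$.

Let $\mathcal{Q}$ be a family of $N-\delta_2$ disjoint paths in $A_{\theta_2}$.
By Lemma~\ref{L:yes}, it uses at least $4(N-\delta_2)-2n=\theta_2-4\delta_2$
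arcs. So at most $4\delta_2$ arcs of $A_{\theta_2}$ are not used by
$\mathcal{Q}$. Let $\mathcal{S}'$ consist of those $\tau=(u,v,w)\in\mathcal{S}$
for which $\mathcal{Q}$ uses the arc $(u,p_\tau)$. Since
$A_{\theta_1}\subseteq A_{\theta_2}$, we have
$|\mathcal{S}'|\geq n-3\delta_1-4\delta_2$.

For $w\in W$, let $k_w$ be the number of triples of $\mathcal{S}'$ that contain
$w$. At most $\deg(w)-1$ paths of $\mathcal{Q}$ start at the sources $s_{w,i}$.
Each of them passes through a node $p_\tau$ with $w\in\tau$. Here
$\tau\notin\mathcal{S}'$, because otherwise $p_\tau$ would lie on a path of
$\mathcal{Q}$ starting in $U$. Thus there are at most $\deg(w)-\max\{1,k_w\}$
such paths. Counting the paths of $\mathcal{Q}$ by their sources gives
\[
N-\delta_2\leq n+\sum_{w\in W}\bigl(\deg(w)-\max\{1,k_w\}\bigr)
=N-\sum_{w\in W}\max\{0,k_w-1\}.
\]
Consequently, after deleting at most $\delta_2$ triples from $\mathcal{S}'$, no
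element of $W$ is covered twice. The remaining triples form a packing.
\end{proof}

\begin{Theorem}\label{T:hard}
Consider incremental matching in bipartite graphs whose existing edges form a
matching, with horizon $T=m+1$.
\begin{enumerate}
\item[(a)] The problem is NP-hard for graphs of maximum degree four.
\item[(b)] There is a constant $\varepsilon>0$ such that it is NP-hard to
approximate the problem within the factor $1-\varepsilon$, even for graphs of
bounded degree.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix an ordering $\pi$, and let $\delta:=\max\{\delta_1,\delta_2\}$ be attained
at time $\theta\in\{\theta_1,\theta_2\}$. Then $\delta\leq H(\theta)\leq\theta$.
The function $H$ grows by at most one in each step, and $\lambda(A_t)$ is
nondecreasing in $t$. Hence
\[
H(\theta-i)-\lambda(A_{\theta-i})\geq\delta-i\qquad\mbox{for } i=0,\dots,\delta.
\]
At all other times this difference is nonnegative by Lemma~\ref{L:yes}. It
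follows that
\begin{equation}\label{eq:gap}
\val(\pi)\leq\Phi-\frac{\delta(\delta+1)}{2}.
\end{equation}
By Lemma~\ref{L:no}, there is a packing with at least $n-8\delta$ triples.

(a) If there is no perfect packing, then $\delta\geq1$ for every ordering, and
so $\OPT<\Phi$. Otherwise $\OPT=\Phi$ by Lemma~\ref{L:yes}. Now apply (H1).

(b) Take an instance as in (H2). If every packing has at most $(1-\gamma)n$
triples, then $\delta\geq\gamma n/8$ for every ordering. By~\eqref{eq:size} and
$N\leq\Delta n$,
\[
\Phi\leq(m+1)(f+N)\leq4(\Delta+4)\Delta^2n^2.
\]
Thus~\eqref{eq:gap} yields $\OPT\leq(1-\varepsilon_0)\Phi$ with
$\varepsilon_0:=\gamma^2/\bigl(512(\Delta+4)\Delta^2\bigr)$. If there is a
perfect packing, then $\OPT=\Phi$. Any $\varepsilon<\varepsilon_0$ therefore has
the required property.
\end{proof}

\begin{Corollary}\label{C:hard}
Incremental unit capacity flow is NP-hard and, unless $\mathrm{P}=\mathrm{NP}$,
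has no polynomial time approximation scheme, even in acyclic networks. The same
holds for incremental matroid intersection, even for two partition matroids.
\end{Corollary}

\begin{proof}
Direct each edge of $G$ from its end $x^+$ to its end $y^-$. Add a source with
existing arcs to all vertices $x^+$ and a sink with existing arcs from all
vertices $y^-$. This changes neither $A$ nor $g$. Also, the matchings of a
bipartite graph are the common independent sets of two partition matroids.
\end{proof}

\subsection{An algorithm with one intermediate target}

Besides their two basic heuristics, the authors of~\cite{KMS} proposed a hybrid,
\emph{Quickest-to-target}, that passes through a prescribed sequence of flow
values. Their performance guarantees concern only the two basic heuristics. We
use the hybrid with a single intermediate target, try all targets, and order
each stage by Lemma~\ref{L:order}.

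Let $X_j$ be a minimizer for $c_j$. For $j=1,\dots,r-1$, let $Y_j$ be a
minimizer for $c(F;X_j,A)$. Both $A\setminus X_j$ and $X_r\setminus X_j$ are
feasible for the latter problem, so
\begin{equation}\label{eq:Y}
c_j+|Y_j|\leq\min\{m,\ c_j+c_r\}.
\end{equation}
We form the following $r$ orderings.
\begin{itemize}
\item For $j<r$, the ordering $\pi_j$ starts with $X_j$, arranged by
Lemma~\ref{L:order} with $B=\emptyset$, $k=f$, and $p=j$. It continues with
$Y_j$, arranged by Lemma~\ref{L:order} with $B=X_j$, $k=f+j$, and $p=r-j$.
\item The ordering $\pi_r$ starts with $X_r$, arranged by Lemma~\ref{L:order}
with $B=\emptyset$, $k=f$, and $p=r$.
\end{itemize}
The remaining elements are appended arbitrarily. The algorithm
\emph{Best-target} returns the best of $\pi_1,\dots,\pi_r$. It solves $O(r^2)$
minimum cost problems of the kind in Lemma~\ref{L:convex}. For $r=0$ every
ordering is optimal, and for $r=1$ the ordering $\pi_1$ is optimal. So we assume
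$r\geq2$ from now on.

Denote by $L$ the latency and by $\ALG=TF-L$ the value of the returned ordering.
We compare the sequence $c_1,\dots,c_r$ with the linear sequence whose sum is
$L$. To this end, set
\[
d:=\frac{2L}{r+1},\qquad b:=\frac{m-d}{r},\qquad
h_j:=\frac{jd}{r}-c_j\quad(j=1,\dots,r).
\]
Since $\sum_{j=1}^r jd/r=L$, the bound~\eqref{eq:bound} gives
\begin{equation}\label{eq:loss}
\OPT-\ALG\ \leq\ \ell:=L-\sum_{j=1}^r c_j=\sum_{j=1}^r h_j.
\end{equation}

\begin{Lemma}\label{L:h}
The following hold.
\begin{enumerate}
\item[(i)] $d\leq c_r\leq m$. In particular, $h_r\leq0$ and $b\geq0$.
\item[(ii)] $h_j\leq(r+1-j)\,b$ for $j=1,\dots,r-1$.
\item[(iii)] $h_1+h_r\leq d/(2r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:order}, $t_i(\pi_r)\leq ic_r/r$ for all $i$. Hence
$L\leq(r+1)c_r/2$, which proves~(i).

Let $j<r$. Lemma~\ref{L:order} gives $t_i(\pi_j)\leq ic_j/j$ for $i\leq j$ and
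$t_i(\pi_j)\leq c_j+(i-j)|Y_j|/(r-j)$ for $i>j$. Summing over $i$, we obtain
\begin{align}
(r+1)d=2L&\leq(j+1)c_j+2(r-j)c_j+(r+1-j)|Y_j|\nonumber\\
&=rc_j+(r+1-j)\bigl(c_j+|Y_j|\bigr).\label{eq:target}
\end{align}
By~\eqref{eq:Y}, the last factor is at most $m$. Therefore
$rh_j=jd-rc_j\leq(r+1-j)(m-d)$, which is~(ii).

Finally, take $j=1$ in~\eqref{eq:target} and use $c_1+|Y_1|\leq c_1+c_r$. This
gives $(r+1)d\leq2rc_1+rc_r$. Substituting $c_1=d/r-h_1$ and $c_r=d-h_r$ yields
$2h_1+h_r\leq d/r$. Since $h_r\leq0$, statement~(iii) follows.
\end{proof}

\subsection{Performance guarantees}

\begin{Theorem}\label{T:flow}
Best-target is a $4/5$-approximation for incremental unit capacity flow.
\end{Theorem}

\begin{proof}
Set $a:=d/r$. Then $h_j\leq ja$ for all $j$, and $h_1+h_r\leq a/2$ by
Lemma~\ref{L:h}. Since $T\geq m=r(a+b)$ and $F\geq r$,
\[
\ALG\geq r^2(a+b)-\frac{r(r+1)}{2}\,a=\frac{r(r-1)}{2}\,a+r^2b.
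\]
By~\eqref{eq:loss}, it suffices to show that
\begin{equation}\label{eq:goal}
\ell\leq\frac{r(r-1)}{8}\,a+\frac{r^2}{4}\,b,
\end{equation}
for then $\OPT\leq\frac54\ALG$. We distinguish cases according to $r$ and use
Lemma~\ref{L:h} in each of them.
\begin{enumerate}
\item[(1)] $r=2$. Then $\ell\leq\min\{a/2,2b\}\leq a/4+b$.
\item[(2)] $r=3$. Then $\ell=(h_1+h_3)+h_2\leq a/2+2b$.
\item[(3)] $r=4$. Then
\[
\ell=(h_1+h_4)+h_2+h_3\leq\frac a2+\min\{2a,3b\}+2b\leq\frac32\,a+\frac72\,b.
\]
\item[(4)] $r\geq5$. For $1\leq p\leq r-1$, use $h_j\leq ja$ for $j\leq p$ and
$h_j\leq(r+1-j)b$ for $p<j<r$. Together with $h_r\leq0$, this gives
\[
\ell\leq K(p):=\frac{p(p+1)}{2}\,a+\left(\frac{(r-p)(r-p+1)}{2}-1\right)b.
\]
\begin{enumerate}
\item[(4.1)] $r$ is even. Then
\[
\ell\leq K\left(\frac r2-1\right)=\frac{r(r-2)}{8}\,a+\frac{r^2+6r}{8}\,b,
\]
and $r^2+6r\leq2r^2$ because $r\geq6$.
\item[(4.2)] $r$ is odd. Then
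\[
\ell\leq\frac14K\left(\frac{r-3}{2}\right)+\frac34K\left(\frac{r-1}{2}\right)
=\frac{r(r-1)}{8}\,a+\frac{r^2+5r-2}{8}\,b,
\]
and $r^2+5r-2\leq2r^2$ because $r\geq5$.
\end{enumerate}
\end{enumerate}
In every case~\eqref{eq:goal} holds.
\end{proof}

Matchings and common independent sets have two further properties. First, a
single element increases $g$ by at most one. Second, the potential elements of a
solution of cardinality $F$ form a feasible set for $c_r$. Thus
\begin{equation}\label{eq:extra}
c_j\geq j\quad(j=1,\dots,r),\qquad c_r\leq F.
\end{equation}

\begin{Theorem}\label{T:match}
Best-target is a $13/14$-approximation for incremental matching and incremental
matroid intersection. If $r\geq103$, it is a $17/18$-approximation.
\end{Theorem}

\begin{proof}
By~\eqref{eq:extra}, $L\geq r(r+1)/2$, that is, $d\geq r$. This time set
$a:=(d-r)/r\geq0$. Then $h_j\leq ja$ by~\eqref{eq:extra}, and Lemma~\ref{L:h}
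gives
\begin{equation}\label{eq:tent}
\ell\leq\sum_{j=1}^{r-1}\min\{ja,\ (r+1-j)b\}.
\end{equation}
If $a=0$ or $b=0$, the returned ordering is therefore optimal. So let $a,b>0$,
and set $\sigma:=a+b$ and $x:=a/\sigma\in(0,1)$.

We first bound $\ALG$ from below. We have $F\geq c_r\geq d=r(1+a)$ and
$m=r(1+\sigma)$. Hence
\begin{align*}
\ALG&\geq(m+1)d-\frac{(r+1)d}{2}\ \geq\ d\left(m-\frac r2\right)
=\frac{r^2}{2}(1+a)(1+2\sigma)\\
&=\frac{r^2\sigma}{2}\left(\frac1\sigma+2x\sigma+2+x\right).
\end{align*}
The inequalities between the arithmetic, geometric, and harmonic means give
$1/\sigma+2x\sigma\geq2\sqrt{2x}\geq8x/(1+2x)$. Consequently,
\begin{equation}\label{eq:alg}
\ALG\geq\frac{r^2\sigma}{2}\cdot\frac{2x^2+13x+2}{1+2x}.
\end{equation}

Next, we bound $\ell$ from above. For a positive integer $R$ and $\beta>0$, the
function $y\mapsto\min\{ya,(R-y)\beta\}$ is concave on $[0,R]$ and vanishes at
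both ends. The sum of its values at the integers is thus at most its integral:
\begin{equation}\label{eq:area}
\sum_{j=1}^{R-1}\min\{ja,\ (R-j)\beta\}\leq\frac{R^2a\beta}{2(a+\beta)}.
\end{equation}

(a) For $j\leq r-1$ we have $r+1-j\leq2(r-j)$. By~\eqref{eq:tent}
and~\eqref{eq:area} with $R=r$ and $\beta=2b$,
\[
\ell\leq\frac{r^2ab}{a+2b}=r^2\sigma\,\frac{x(1-x)}{2-x}.
\]
Moreover,
\begin{align*}
(2-x)(2x^2+13x+2)-26x(1-x)(1+2x)&=50x^3-35x^2-2x+4\\
&=\left(x-\tfrac12\right)^2(50x+15)+\tfrac12x+\tfrac14>0.
\end{align*}
With~\eqref{eq:alg} this gives $13\ell\leq\ALG$, and hence
$\OPT\leq\frac{14}{13}\ALG$.

(b) By~\eqref{eq:tent} and~\eqref{eq:area} with $R=r+1$ and $\beta=b$,
\[
\ell\leq\frac{(r+1)^2\sigma}{2}\,x(1-x).
\]
Moreover,
\begin{align*}
3(2x^2+13x+2)-52x(1-x)(1+2x)&=104x^3-46x^2-13x+6\\
&=\left(x-\tfrac25\right)^2\left(104x+\tfrac{186}{5}\right)
+\tfrac{3}{25}x+\tfrac{6}{125}>0.
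\end{align*}
With~\eqref{eq:alg} this gives
\[
\ell\leq\frac{3(r+1)^2}{52r^2}\,\ALG.
\]
For $r\geq103$ we have $51(r+1)^2\leq52r^2$. Then $17\ell\leq\ALG$, and hence
$\OPT\leq\frac{18}{17}\ALG$.
\end{proof}

\begin{Corollary}\label{C:match}
Incremental matching and incremental matroid intersection have a polynomial time
$17/18$-approximation algorithm.
\end{Corollary}

\begin{proof}
By Theorem~\ref{T:match}, we may assume that $r\leq102$. Lemma~\ref{L:h}(i)
gives $\ell\leq L\leq rc_r$.

First, let $c_r\geq18r$. Since $T\geq c_r$ and $F\geq c_r$, we obtain
$\ALG\geq c_r^2-rc_r\geq17rc_r\geq17\ell$. So Best-target has the required
ratio.

Next, let $c_r<18r$. By~\eqref{eq:val}, an optimal ordering $\pi^*$ has minimum
latency. Hence $t_r(\pi^*)\leq L(\pi^*)\leq L<18\cdot102^2$. The value of
$\pi^*$ depends only on its first $t_r(\pi^*)$ elements. We therefore find an
optimal ordering by trying all initial segments up to this constant length.
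\end{proof}

\section{Concluding remarks}

For a single cardinality, the subproblems studied here are minimum cost flow,
matching, and matroid intersection problems, and all are tractable.
Theorem~\ref{T:hard} shows that the requirement of nested solutions destroys
this tractability. The proof of Lemma~\ref{L:no} uses only two periods, so the
difficulty is already present in the interaction of two cardinalities. On the
algorithmic side, a single well chosen intermediate cardinality is enough to
improve on the earlier guarantees. The analysis uses only Lemma~\ref{L:convex}
and, for Theorem~\ref{T:match} and Corollary~\ref{C:match}, the
inequalities~\eqref{eq:extra}. It therefore applies to every nondecreasing
function $g$ with these properties.

We have not determined the exact approximation thresholds. The constant
$\varepsilon$ in Theorem~\ref{T:hard} is small, and we do not claim that $17/18$
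is best possible. The enumeration in Corollary~\ref{C:match} is of theoretical
interest only, whereas Best-target itself needs just $O(r^2)$ minimum cost
computations. For unit capacity flows, the example in the introduction shows
that any ratio above $4/5$ requires a stronger upper bound
than~\eqref{eq:bound}. We do not know whether such a ratio can be achieved in
polynomial time.

\end{document}
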